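\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\gs}{\boldsymbol{\gamma}}
\newcommand{\ds}{\boldsymbol{\delta}}
\newcommand{\es}{\boldsymbol{\epsilon}}

\title{Index zero/three stabilization and Sarkar's basepoint moving formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

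\begin{document}

\begin{abstract}
Moving the basepoints of a link component once around it acts on the full link
Floer complex as $1+\Phi\Psi$. Sarkar conjectured this formula, and Zemke proved
it by developing a theory of quasi-stabilization. We give a short proof, in the
same generality, which does not use that theory. Beyond the foundations of link
Floer homology, its only input is the standard count of holomorphic curves in an
index zero/three stabilization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology was defined by Ozsv\'ath and Szab\'o \cite{OSKnots} and by
Rasmussen \cite{Ras}, and was extended to links in \cite{OSLinks}. Its
construction requires basepoints on the link, and diffeomorphisms which preserve
the link and fix the basepoints act on it \cite{JTZ}. This paper concerns the
diffeomorphism $\varsigma$ obtained by dragging the basepoints of one component
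once around that component, following its orientation.

We first fix notation. Let $Y$ be a closed, connected, oriented three-manifold and
let $\frs\in\Spinc(Y)$. Let $\bL=(L,\ws,\zs)$ be a multibased link in $Y$: the link
$L$ is oriented, and each component carries a positive even number of basepoints,
alternating between $\ws$ and $\zs$. Let $R$ be the polynomial ring over $\F$ on
variables $U_w$ and $V_z$, where $V_z=V_{z'}$ if $z$ and $z'$ lie on the same
component. The full link Floer complex $CFL^-_{UV}(Y,\bL,\frs)$ is a free complex
over $R$. Differentiating the matrix of its differential with respect to $U_w$ or
$V_z$, before identifying any variables, gives endomorphisms $\Phi_w$ and $\Psi_z$.

\begin{thmA}[{\cite[Theorem B]{ZemQuasi}}]
Let $K$ be a component of $\bL$ with basepoints $z_1,w_1,\dots,z_n,w_n$, and let
$\varsigma$ drag them once around $K$. On $CFL^-_{UV}(Y,\bL,\frs)$ there is an
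$R$-linear chain homotopy
\[
\varsigma_*\simeq 1+\Phi_K\Psi_K,\qquad\text{where}\qquad
\Phi_K=\sum_{j=1}^n\Phi_{w_j},\quad \Psi_K=\sum_{j=1}^n\Psi_{z_j}.
\]
\end{thmA}

In \cite{ZemQuasi} the theorem is stated for the colored complexes
$CFL^\infty_{UV}$. These are obtained from $CFL^-_{UV}$ by sending each variable to
the variable of its color and then inverting the variables. An $R$-linear homotopy
involves no negative powers, so it induces a filtered, equivariant homotopy for
every coloring. Thus Theorem A contains that statement.

Sarkar \cite{Sar} proved the formula for the associated graded complex of a link in
$S^3$, using grid diagrams, and conjectured it in general. Zemke's proof rests on
quasi-stabilization, an operation from \cite{MO} in which an attaching curve runs
through the neck that is being stretched. It requires an analysis of the resulting
degenerations for disks and for two kinds of triangles, a proof that two
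quasi-stabilizations commute, and a model computation on a diagram with two necks.
For $n=1$ there is also a pictorial proof \cite[Section 4.3]{ZemSums}. That proof
uses the link cobordism maps of \cite{ZemLink}, which are themselves built from
quasi-stabilizations.

We use none of these results. We only add circles inside a disk which misses all
other curves. This is the index zero/three stabilization by which Ozsv\'ath and
Szab\'o first compared diagrams with different numbers of basepoints. When $n=1$, we
draw $K$ as the core of an annulus in the Heegaard surface and put four basepoints
on it. The $\alpha$- and $\beta$-curves take turns advancing halfway around the
annulus, so that after four turns they have been moved by $\varsigma$. After each
turn the diagram is a stabilization of a copy of the original one. We show that a
turn changes the stabilization map by a single factor $\Phi_w$ or $\Psi_z$; this
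comes down to a computation in a two-dimensional vector space. Multiplying the four
factors gives the formula. The case $n>1$ follows by taking a commutator.

Several ingredients come from earlier work. The annulus, the maps $\Phi$ and $\Psi$,
and their behavior under stabilization of the associated graded complex appear in
\cite{Sar}. The derivative calculus of Section \ref{sec:derivatives}, the
factorization of $\Phi_w$ through a destabilization, and the strategy of adding
basepoints in order to exploit commutation relations are from \cite{ZemQuasi}. Lemma
\ref{lem:turn} is modeled on relations between quasi-stabilizations, births and band
maps in \cite{ZemLink}. Our contribution is a direct route from ordinary
stabilization to the formula.

\subsection{Organization}
Section \ref{sec:complexes} lists the foundational facts that we assume. Section
\ref{sec:derivatives} treats the maps $\Phi_w$ and $\Psi_z$, and Section
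\ref{sec:stabilization} treats stabilization. Theorem A is proved in Section
\ref{sec:moving}.

\section{The link Floer complexes}\label{sec:complexes}

Fix a closed oriented surface $\Sigma$ with basepoints of two \emph{types}, $\ws$
and $\zs$. An \emph{attaching set} is a collection $\gs$ of disjoint circles such
that each component of $\Sigma\setminus\gs$ is planar and contains exactly one
basepoint of each type. We call two attaching sets \emph{equivalent}, and write
$\gs\sim\gs'$, if they differ by isotopies and handleslides avoiding the basepoints.

A pair $(\gs,\ds)$ is a diagram for a multibased link. Each of our attaching sets
will bound disks in one of the two handlebodies of a Heegaard splitting of $Y$. The
ambient manifold is therefore either $Y$, where we use the generators with
$\frs_{\ws}(\xs)=\frs$, or a connected sum of copies of $S^1\times S^2$, where we
use the torsion $\Spinc$ structure. These choices determine the $\Spinc$ structures
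on triples and quadruples. Diagrams are taken to be \emph{admissible}: every
nonzero, nonnegative periodic class has positive Maslov index, whatever its
multiplicities at the basepoints. This is the consequence of strong admissibility
which makes the counts finite, and it is arranged by winding.

Give each basepoint $p$ a variable $X_p$. Let $C(\gs,\ds)$ be the free module on the
generators over the polynomial ring in these variables, and put
\[
\partial\xs=\sum_{\ys}\ \sum_{\phi\in\pi_2(\xs,\ys),\ \mu(\phi)=1}
\#\widehat{\cM}(\phi)\prod_pX_p^{n_p(\phi)}\cdot\ys .
\]
We keep the same notation after identifying variables. Over $R$, a diagram for $\bL$
gives $CFL^-_{UV}(Y,\bL,\frs)$. By \cite[Theorem 5.5]{OSLinks}, each component of
$\Sigma\setminus\gs$ or $\Sigma\setminus\ds$ contributes one boundary degeneration
to $\partial^2$, modulo $2$, unless there are only two basepoints, in which case it
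contributes none. In either case
\begin{equation}\label{eq:curvature}
\partial^2=\sum X_pX_{p'},
\end{equation}
where the sum runs over the arcs into which the basepoints cut the link, and $p,p'$
are the ends of the arc.

We assume the following standard facts from the proofs of invariance and naturality
\cite{OSDisks,OSLinks,JTZ}; see \cite[Section 3]{ZemLink} for the present
coefficients.

\begin{itemize}
\item[(F1)] Counting triangles gives a product
$C(\gs,\ds)\otimes C(\ds,\es)\to C(\gs,\es)$, which commutes with the differentials
and is associative up to homotopy.

\item[(F2)] The complex of an unlink in a connected sum of copies of $S^1\times S^2$
is relatively graded by $\mu(\phi)-\sum_pn_p(\phi)$, with $\partial$ and each $X_p$
of degree $-1$. Products of such complexes are homogeneous. If $\gs'\sim\gs$, the
homology of $C(\gs',\gs)$ has a unique nonzero element $\Theta$ of top degree, and
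$\Theta\cdot\Theta=\Theta$.

\item[(F3)] If $\gs\sim\gs'$ and $\ds\sim\ds'$, there is a \emph{transition map}
$C(\gs,\ds)\to C(\gs',\ds')$, composed of multiplications by classes $\Theta$ and
continuation maps which change the almost complex structure. Up to homotopy,
transition maps are canonical, functorial and compatible with products.

\item[(F4)] Let $f_t$ be an isotopy of $\Sigma$, starting at the identity, such that
$f_t(\gs\cup\ds)$ never meets a basepoint. Then the tautological map
$f_1\colon C(\gs,\ds)\to C(f_1\gs,f_1\ds)$ is homotopic to the transition
map.\footnote{A complex sees a basepoint only through the region containing it, so
$f_t$ need not fix the basepoints. To reduce to the usual statement, factor $f_t$
into an isotopy fixing the basepoints and one which is the identity near the curves.
For the latter, first move the basepoints within their regions until they are close
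to the curves.}
\end{itemize}

Products and transition maps commute with $\partial$ before any variables are
identified. Indeed, boundary degenerations have index at least two, so they do not
occur in the relevant index one moduli spaces, and \eqref{eq:curvature} vanishes
when $\gs\sim\ds$, so that $\Theta$ is already represented by a cycle.

We identify the complexes of equivalent pairs by the transition maps, and usually
omit these maps from the notation. When a curve is repeated in a diagram, one copy
is replaced by a small translate meeting the other twice. If a diffeomorphism of
$(Y,\bL)$ isotopic to the identity of $Y$ fixes the basepoints and preserves
$\Sigma$ and its two sides, then its action is the tautological map followed by the
transition map.

\section{The maps \texorpdfstring{$\Phi_w$ and $\Psi_z$}{Phi and Psi}}
\label{sec:derivatives}

Let $D_p$ be the linear map whose matrix is the derivative of the matrix of
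$\partial$ with respect to $X_p$, taken before identifying variables. Thus
$D_w=\Phi_w$ and $D_z=\Psi_z$. We write $[f,g]=fg+gf$, and we write $f\simeq g$ if
$f+g=[\partial,h]$ for a linear map $h$, even when $f$ and $g$ are not chain maps.

\begin{lem}\label{lem:derivatives}
The maps $D_p$ have the following properties.
\begin{itemize}
\item[(a)] $[\partial,D_p]=X_{p'}+X_{p''}$, where $p'$ and $p''$ are the neighbors
of $p$ on the link.
\item[(b)] $[D_p,D_q]\simeq e\cdot\mathrm{id}$, where $e$ is the number of arcs of
the link with ends $p$ and $q$.
\item[(c)] $D_p$ commutes up to homotopy with transition maps.
\item[(d)] The Leibniz rule $D_p(x\cdot y)\simeq D_px\cdot y+x\cdot D_py$ holds, as
a homotopy of maps on the tensor product.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:curvature} with respect to $X_p$ gives (a), and
differentiating (a) with respect to $X_q$ gives (b). If $F$ is a transition map or a
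product, differentiating $\partial F=F\partial$ gives (c) or (d). The homotopy is
the derivative of the matrix of $F$.
\end{proof}

\section{Index zero/three stabilization}\label{sec:stabilization}

\subsection{Births and splittings}
Let $B\subset\Sigma$ be a disk which misses the curves of a diagram. A
\emph{stabilization in $B$} adds two basepoints $q,l\in B$ of opposite types, and
adds one circle in $B$ to each attaching set. We write $\gs c$ for $\gs\cup\{c\}$.
We allow two situations.
\begin{itemize}
\item The disk $B$ contains no old basepoint, and each circle encloses $q$ and $l$.
\item The disk $B$ contains one old basepoint $r$, of the same type as $l$, and each
circle encloses $q$ and exactly one of $l,r$. Here we set $X_l=X_r$, so the roles of
$l$ and $r$ are symmetric.
\end{itemize}

In a stabilized pair $(\gs c,\ds d)$, the circles $c$ and $d$ meet in two points.
The two regions which lie inside exactly one circle are the \emph{lunes}. Both are
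bigons from the same intersection point $\theta^+$ to the other one, $\theta^-$. If
$c$ and $d$ enclose the same basepoints, we call the stabilization a \emph{birth};
it adds a small unknot to the link. Otherwise we call it a \emph{splitting with
center $q$}; it replaces $r$ by three consecutive basepoints $l,q,r$ on the same
component. In both cases, after extending scalars, we define
\[
\sigma\colon C(\gs,\ds)\to C(\gs c,\ds d),\qquad \sigma(\xs)=\xs\times\theta^+ .
\]
If $q\in\ws$, then forgetting $\zs$ leaves the usual index zero/three stabilization,
so $\sigma$ preserves $\frs_{\ws}$. If $q\in\zs$, it preserves $\frs_{\zs}$ for the
same reason. Since $\frs_{\ws}$ and $\frs_{\zs}$ differ by the Poincar\'e dual of
the link, $\sigma$ always preserves both.

In a stabilized triple, we require that the three circles form a Venn diagram, and
that the second be a small translate of the first or of the third. The three points
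$\theta^+$ are then the corners of the usual small triangle, which lies between the
two nearby circles and contains no basepoint.

\subsection{Holomorphic disks and triangles}
A stabilized diagram is the connected sum, along $\partial B$, of the original
diagram and a diagram on the sphere. Accordingly we write its classes as
$\phi\#\phi_0$. The \emph{innermost region} is the one inside all of the new
circles. The following known count makes no reference to basepoints or to a link.

\begin{thm}[Ozsv\'ath--Szab\'o, Zemke]\label{thm:count}
Join generic almost complex structures on the two summands by a sufficiently long
neck. Then the following hold modulo $2$.
\begin{itemize}
\item[(a)] Holomorphic disks of index one with input $\xs\times\theta^+$ avoid the
innermost region. Those whose output contains $\theta^-$ are the two lunes, each
counted once. The others lie in classes $\phi\#\phi_0$ with $\mu(\phi)=1$, and for
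each $\phi$ of index one their total number is $\#\widehat{\cM}(\phi)$.
\item[(b)] Holomorphic triangles of index zero with inputs $\xs\times\theta^+$ and
$\ys\times\theta^+$ avoid the innermost region, and their output contains
$\theta^+$. They lie in classes $\phi\#\phi_0$ with $\mu(\phi)=0$, and for each
$\phi$ of index zero their total number is $\#\cM(\phi)$.
\item[(c)] The conclusions of \textup{(b)} also hold for the index zero disks with
input $\xs\times\theta^+$ counted by the continuation map between two such stretched
almost complex structures.
\end{itemize}
\end{thm}

Part (a) is from the proof of \cite[Proposition 6.5]{OSLinks}. For (b) and (c) see
\cite[Section 5]{ZemGraph}, in particular Theorem 5.7 there and its proof. Those
sources state their conclusions as identities between maps, so we recall why the
count holds for each $\phi$ separately.

Let $k$ and $m$ be the multiplicities of $\phi_0$ at the neck and in the innermost
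region. Let $\varepsilon$ be $0$ or $1$ according as its output is $\theta^+$ or
$\theta^-$. The class $\phi_0$ is the sum of the constant disk or the small
triangle, $\varepsilon$ lunes, and an integer combination of the disks into which
the individual circles cut the sphere. Each of these disks has index two and
contributes one to $k+m$. Hence $\mu(\phi_0)=2k+2m+\varepsilon$, and
\begin{equation}\label{eq:index}
\mu(\phi\#\phi_0)=\mu(\phi)+\mu(\phi_0)-2k=\mu(\phi)+2m+\varepsilon .
\end{equation}
If the class is represented for arbitrarily long necks, then $\phi$ has a broken
holomorphic representative. So $\mu(\phi)\ge0$, with equality in case (a) only if
$\phi$ is constant. Apart from the lunes in (a), this forces $m=\varepsilon=0$. The
gluing theorem for connected sums \cite[Theorem 5.1]{OSLinks} then pairs each rigid
curve in the class $\phi$ with the curves in the sphere which pass through the
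connected sum point at $k$ prescribed interior points. Their number, summed over all
$\phi_0$ with $m=\varepsilon=0$, is odd; see \cite[Lemma 6.4]{OSLinks} for disks and
the proof of \cite[Theorem 5.7]{ZemGraph} for triangles.

We note that stabilization preserves admissibility. By \eqref{eq:index}, a
nonnegative periodic class of nonpositive index has $\phi=0$ and $m=0$. It is then a
combination of the outsides of the circles, with nonnegative coefficients whose sum
is zero, so it vanishes.

\subsection{Properties of the stabilization map}
From now on, $\sigma$ is always defined using a long neck. It commutes with the
tautological maps of diffeomorphisms. By (F4), it is therefore unaffected by small
translations of the curves.

\begin{prop}\label{prop:sigma}
The map $\sigma$ has the following properties.
\begin{itemize}
\item[(a)] It is a chain map, and its homotopy class does not depend on the almost
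complex structure. For a birth, this class is unchanged if $B$ is shrunk to a
smaller disk containing the circles.
\item[(b)] In a stabilized triple, $\sigma(x\cdot y)=\sigma(x)\cdot\sigma(y)$.
\item[(c)] It commutes up to homotopy with the transition map between any two
equivalent pairs which miss $B$.
\end{itemize}
\end{prop}

\begin{proof}
Let $O_i$ be the outside of the $i$-th circle in the sphere. A class $\phi_0$ with
$m=\varepsilon=0$ is the constant disk or the small triangle, plus $\sum k_iO_i$
with $\sum k_i=k$. If $B$ contains no old basepoint, then no $O_i$ contains $q$ or
$l$. Otherwise each $O_i$ contains exactly one of $l,r$, so that
\begin{equation}\label{eq:weights}
n_q(\phi\#\phi_0)=0,\qquad n_l(\phi\#\phi_0)+n_r(\phi\#\phi_0)=k=n_r(\phi).
\end{equation}
In both situations $\phi\#\phi_0$ is weighted by the same monomial as $\phi$. The
two lunes have equal weights and cancel. Theorem \ref{thm:count} now gives (b) and
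the first sentence of (a). For the second sentence, apply (F4) to an isotopy which
shrinks $B$ and fixes all of the curves.

For (c), note first that $\gs'\sim\gs$ implies $\gs'c\sim\gs c$. If $B$ contains an
old basepoint, the moves can be kept away from $B$. If it does not, an isotopy across
$B$ becomes a handleslide over $c$. By (b) and (F3), it remains to show that the
birth $C(\gs',\gs)\to C(\gs'c,\gs c)$ sends $\Theta$ to $\Theta$. This is clear when
$\gs'$ is a small translate of $\gs$, since both classes are then the top generators
of standard diagrams. In general, (b) gives
\[
\sigma(\Theta_{\gs',\gs})\cdot\sigma(\Theta_{\gs,\gs'})
=\sigma(\Theta_{\gs',\gs'})=\Theta
\]
in homology. So the two factors are nonzero. They are homogeneous by
\eqref{eq:index} and \eqref{eq:weights}, and by (F2) neither can lie below the top
degree. Hence both equal $\Theta$.
\end{proof}

\begin{lem}\label{lem:split}
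For a birth, $D_p\sigma=0$ for both basepoints $p$ inside the circles. For a
splitting $\sigma\colon C\to C^+$ with center $q$, the following hold.
\begin{itemize}
\item[(a)] $D_q\sigma=0$ and $(D_l+D_r)\sigma=\sigma D_r$, while
$D_p\sigma=\sigma D_p$ for $p\ne l,q,r$.
\item[(b)] Put $\sigma'=D_l\sigma$, and let $u$ be the neighbor of $l$ other than
$q$. Then $(\sigma,\sigma')\colon C\oplus C\to C^+$ is an isomorphism of modules,
and
\[
\partial\sigma'=\sigma'\partial+(X_q+X_u)\sigma,\qquad D_q\sigma'=\sigma .
\]
\end{itemize}
Consequently $D_q=\sigma\pi$, where $\pi(\sigma x+\sigma'y)=y$ is a chain map. If we
set $X_q=X_u$, then $(\sigma,\sigma')$ is an isomorphism of complexes.
\end{lem}

\begin{proof}
The claim about births and part (a) follow from Theorem \ref{thm:count}(a) and
\eqref{eq:weights}; the contributions of the two lunes to $D_l+D_r$ cancel. The lune
containing $l$ shows that $\sigma'(\xs)$ equals $\xs\times\theta^-$ modulo the image
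of $\sigma$. Hence $(\sigma,\sigma')$ is an isomorphism of modules. The formula for
$\partial\sigma'$ follows from Lemma \ref{lem:derivatives}(a). The matrices of
$\sigma$, of $\sigma'$ and of the differential of $C$ do not involve $X_q$, so
differentiating that formula with respect to $X_q$ gives $D_q\sigma'=\sigma$.
\end{proof}

\section{Basepoint moving maps}\label{sec:moving}

We now work over $R$. Until Subsection \ref{subsec:general}, the component $K$ has
exactly two basepoints.

\subsection{Twisting along an annulus}\label{subsec:annulus}
Take an admissible diagram $(\Sigma,\as,\bs)$ for $\bL$. Join the basepoints of $K$
by an embedded arc missing $\as$ and by an embedded arc missing $\bs$. Remove each
crossing of the two arcs by an index one/two stabilization whose handle carries one
arc over the other. The arcs now form a simple closed curve, and up to isotopy $K$
is obtained by pushing them slightly into the two handlebodies.

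Identify a neighborhood of this curve with
$A=(\mathbb{R}/4\mathbb{Z})\times[-2,2]$, with the first coordinate increasing along
$K$. We arrange that the basepoints are $p_0=(0,0)$ and $p_1=(1,0)$, and that $\as$
and $\bs$ meet $A$ in vertical segments very close to $x=\frac12$ and $x=\frac32$,
respectively. It will not matter which of $p_0,p_1$ lies in $\ws$. Choose a smooth
function $\chi\colon[-2,2]\to[0,1]$ which is $1$ on $[-1,1]$ and $0$ near $\pm2$,
and define a flow on $\Sigma$, supported in $A$, by
\[
h_t(x,y)=(x+t\chi(y),y).
\]
Extend it to a thin solid torus $A\times[-2,2]\subset Y$, with third coordinate $v$,
by replacing $\chi(y)$ with $\chi(y)\chi(v)$. By time $4$ it has rotated a smaller
solid torus with core $K$ through one full turn. Thus we may take $\varsigma=h_4$,
and $\varsigma_*$ is the tautological map of $h_4$ followed by the transition map
(compare \cite[Section 3]{Sar}).

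Write $\as^t=h_t\as$ and $\bs^t=h_t\bs$. We break the twist into four turns:
\begin{equation}\label{eq:turns}
(\as,\bs)\to(\as,\bs^2)\to(\as^2,\bs^2)\to(\as^2,\bs^4)\to(\as^4,\bs^4).
\end{equation}
For $0\le t\le2$, the curves $\as$ and $\bs^t$ are disjoint in $A$. So there is an
isotopy $g_s$, $0\le s\le1$, supported in $A$, with $g_0=\mathrm{id}$ and
$g_s(\as,\bs)=(\as,\bs^{2s})$. Continue it by $g_{1+s}=h_{2s}g_{1-s}$ for
$0\le s\le1$, and by $g_{2+s}=h_2g_s$ for $0\le s\le2$. This isotopy performs the
four turns in order, and $g_4=h_4$.

\subsection{Moving the curves past two basepoints}
Add the points $p_2=(2,0)$ and $p_3=(3,0)$. Give $p_{i+2}$ the same type and the
same variable as $p_i$, and write $D_i=D_{p_i}$, with indices modulo $4$. By Lemma
\ref{lem:derivatives}(a), each $D_i$ is a chain map on all of the complexes below.
Let $c_i$ be the circle of radius $\frac34$ centered at $(i+\frac12,0)$; it encloses
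$p_i$ and $p_{i+1}$. Consider the following five diagrams, the first two of which
are shown in Figure \ref{fig:turn}:
\[
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
\rule{0pt}{2.6ex}\cH_m&(\as c_3,\bs c_2)&(\as c_1,\bs^2c_2)&(\as^2c_1,\bs^2c_0)
&(\as^2c_3,\bs^4c_0)&(\as^4c_3,\bs^4c_2)\\
\text{center}&p_3&p_2&p_1&p_0&p_3
\end{array}
\]
The diagram $\cH_m$ is a splitting of $g_m(\as,\bs)$ with the indicated center. The
splitting takes place in a disk $B_m$ surrounding the two circles, which contains
the center and its two neighbors.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,font=\small]
\begin{scope}
\draw[red,thick] (0.5,-1)--(0.5,1) (4.5,-1)--(4.5,1);
\draw[red,thick] (3.5,0) circle (0.75);
\draw[blue,thick] (1.5,-1)--(1.5,1);
\draw[blue,thick] (2.5,0) circle (0.75);
\foreach \pos/\lab in {1/1,2/2,3/3,4/0}
  {\fill (\pos,0) circle (1.2pt); \node[below] at (\pos,0) {$p_{\lab}$};}
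\node[above] at (0.5,1) {$\as$}; \node[above] at (4.5,1) {$\as$};
\node[above] at (1.5,1) {$\bs$};
\node[above] at (2.5,0.75) {$c_2$}; \node[above] at (3.5,0.75) {$c_3$};
\node at (2.5,-1.25) {$\cH_0$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[red,thick] (0.5,-1)--(0.5,1) (4.5,-1)--(4.5,1);
\draw[red,thick] (1.5,0) circle (0.75);
\draw[blue,thick] (3.5,-1)--(3.5,1);
\draw[blue,thick] (2.5,0) circle (0.75);
\foreach \pos/\lab in {1/1,2/2,3/3,4/0}
  {\fill (\pos,0) circle (1.2pt); \node[below] at (\pos,0) {$p_{\lab}$};}
\node[above] at (0.5,1) {$\as$}; \node[above] at (4.5,1) {$\as$};
\node[above] at (3.5,1) {$\bs^2$};
\node[above] at (1.5,0.75) {$c_1$}; \node[above] at (2.5,0.75) {$c_2$};
\node at (2.5,-1.25) {$\cH_1$};
\end{scope}
\end{tikzpicture}
\caption{The first turn, in the band $|y|\le1$. The left and right sides of each
picture are identified, and a vertical line stands for any number of parallel
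strands.}\label{fig:turn}
\end{figure}

The pairs $\cH_0$ and $\cH_1$ are equivalent. Indeed, $\bs^2$ is obtained from $\bs$
by handleslides over $c_2$. Also, $c_1$ and $c_3$ lie in one planar component of
$\Sigma\setminus\as$ and together enclose all of its basepoints, so $c_1$ is
obtained by sliding $c_3$ over the boundary curves of that component. Each later
turn has the same picture as the preceding one, with the indices of the $p_i$ and
$c_i$ lowered by one and the roles of the two attaching sets exchanged. Hence all
five pairs are equivalent, and we identify their complexes with a single complex
$C^+$. Put $C=C(\as,\bs)$, and define
\[
S_m=\sigma\circ g_m\colon C\to C^+,\qquad 0\le m\le4,
\]
where $\sigma$ is the splitting in $B_m$.

\begin{lem}\label{lem:turn}
For $0\le m\le3$ we have $S_{m+1}\simeq D_{2-m}S_m$.
\end{lem}

\begin{proof}
By the symmetry just described, it suffices to treat $m=0$. (For odd $m$, the
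factors in the products below appear in the opposite order.)

We first factor $S_0$ and $S_1$ through a common map. Consider the births
\[
b\colon C(\as,\bs)\to C(\as c_2,\bs c_2),\qquad
b'\colon C(\as,\bs^2)\to C(\as c_2,\bs^2c_2),
\]
which add $p_2$ and $p_3$, in a disk slightly larger than the one bounded by $c_2$.
During the first turn the curves do not meet $p_0$ or $p_1$, so $g_1$ is homotopic
to the transition map by (F4). Proposition \ref{prop:sigma}(c) gives
$b'g_1\simeq b$. By Proposition \ref{prop:sigma}(a), we may also compute $b$ in
$B_0$ and $b'$ in $B_1$.

Splitting the diagram $(\as,\as)$ in $B_0$ and in $B_1$ produces classes
\[
\xi=\sigma(\Theta)\in H_*C(\as c_3,\as c_2),\qquad
\eta=\sigma(\Theta)\in H_*C(\as c_1,\as c_2).
\]
Since $\as c_3\sim\as c_1$, we regard them as elements of the same group.
Multiplication by $\Theta$ is a transition map, so Proposition \ref{prop:sigma},
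applied to the triple $(\as c_3,\as c_2,\bs c_2)$ in $B_0$ and to the triple
$(\as c_1,\as c_2,\bs^2c_2)$ in $B_1$, gives homotopies of maps in $x$:
\begin{equation}\label{eq:factor}
S_0(x)\simeq\sigma(\Theta\cdot x)\simeq\xi\cdot b(x),\qquad
S_1(x)\simeq\sigma(\Theta\cdot g_1x)\simeq\eta\cdot b'(g_1x)\simeq\eta\cdot b(x).
\end{equation}

We claim that $D_2\xi=\eta$. Let $T$ be the top degree part of the group containing
$\xi$ and $\eta$. By (F2) and Lemma \ref{lem:derivatives}(c), both $T$ and the
action of $D_2$ on it can be computed in either diagram. In each diagram, Lemma
\ref{lem:split} identifies the complex with two copies of $C(\as,\as)$. The two
copies lie in the same degrees, because the $D_i$ have degree zero. In the first
diagram the center is $p_3$ and we may take $l=p_2$, so $T$ has basis $\xi,D_2\xi$.
In the second the center is $p_2$, so $T$ has basis $\eta,\sigma'(\Theta)$, and
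$D_2$ sends these elements to $0$ and $\eta$. Thus $D_2\xi$ is a nonzero element of
$D_2(T)=\{0,\eta\}$, which proves the claim.

Finally, $D_2b=0$ by Lemma \ref{lem:split}. The Leibniz rule and \eqref{eq:factor}
give
\[
D_2S_0(x)\simeq D_2\xi\cdot b(x)+\xi\cdot D_2b(x)\simeq\eta\cdot b(x)\simeq S_1(x).
\qedhere
\]
\end{proof}

\subsection{The formula for two basepoints}

\begin{prop}\label{prop:two}
Theorem A holds when $n=1$.
\end{prop}

\begin{proof}
We have $g_4=h_4$ and $B_4=B_0$, and $\sigma$ commutes with transition maps. Hence
$S_4\simeq S_0\varsigma_*$, and Lemma \ref{lem:turn} gives
\[
S_0\varsigma_*\simeq D_3D_0D_1D_2S_0 .
\]
On $C^+$, Lemma \ref{lem:derivatives}(b) says that $[D_i,D_{i+1}]\simeq1$ and
$[D_i,D_{i+2}]\simeq0$. Lemma \ref{lem:split}(a) says that $D_3S_0=0$, that
$(D_0+D_2)S_0=S_0D_0$, and that $D_1S_0=S_0D_1$. Moving $D_3$ to the right, we
obtain
\[
S_0\varsigma_*\simeq(D_1D_2+D_0D_1)S_0\simeq\bigl(1+D_1(D_0+D_2)\bigr)S_0
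=S_0(1+D_1D_0).
\]
Since $p_1$ and $p_3$ have the same variable, $S_0$ is the inclusion of a direct
summand of the complex $C^+$, by Lemma \ref{lem:split}. Therefore
$\varsigma_*\simeq1+D_1D_0$ on $C$. There $D_0$ and $D_1$ are $\Phi_K$ and $\Psi_K$
in some order, and they commute up to homotopy because two arcs of $K$ join $p_0$ to
$p_1$.
\end{proof}

\subsection{The formula for any number of basepoints}\label{subsec:general}

\begin{proof}[Proof of Theorem A]
Up to diffeomorphism, $\bL$ is represented by a diagram obtained from one as in
Subsection \ref{subsec:annulus} by splitting a $\zs$-basepoint of $K$ a total of
$n-1$ times. We perform the splittings in small disks in the band $|y|<1$, where
$h_4$ is the identity, so that $\varsigma$ is still given by $h_4$. By Lemma
\ref{lem:derivatives}(a), the maps $\Phi_w$ and $\Psi_K$ are chain maps over $R$. We
show by induction on $n$ that the chain map
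\[
E=\varsigma_*+1+\Phi_K\Psi_K
\]
is null-homotopic. Proposition \ref{prop:two} is the base case.

Let $\sigma\colon C\to C^+$ be the last splitting. Its center $q$ lies in $\ws$ and
now has its own variable, while $l,r\in\zs$. The map $\sigma$ commutes with $\Phi_K$
and $\Psi_K$ by Lemma \ref{lem:split}(a). It commutes with $h_4$, and hence up to
homotopy with $\varsigma_*$, by Proposition \ref{prop:sigma}(c). So
$E\sigma\simeq\sigma E\simeq0$ by induction, and on $C^+$ we have
\[
ED_q=E\sigma\pi\simeq0 .
\]

Now take the commutator with $D_l$. Since $[\partial,D_l]$ is a scalar, we have
$[D_l,[\partial,h]]=[\partial,[D_l,h]]$ for every linear map $h$. Thus $[D_l,-]$
preserves null-homotopic maps, and
\[
0\simeq[D_l,ED_q]=[D_l,E]D_q+E[D_l,D_q].
\]
By Lemma \ref{lem:derivatives}(b) and (c),
\[
[D_l,\varsigma_*]\simeq0,\qquad[D_l,\Phi_K]\simeq1+1=0,\qquad
[D_l,\Psi_K]\simeq0,\qquad[D_l,D_q]\simeq1 .
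\]
The first three relations give $[D_l,E]\simeq0$, and the fourth then gives
$E\simeq0$.
\end{proof}

\end{document}
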